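\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}

\newcommand{\fomp}{\textsf{Fully Online Matching}\xspace}
\newcommand{\obmp}{\textsf{Online Bipartite Matching}\xspace}
\newcommand{\ranking}{\textsf{Ranking}\xspace}
\newcommand{\wtf}{\textsf{Water-Filling}\xspace}
\newcommand{\expect}[2]{\operatorname{\mathbf E}_{#1}\left[#2\right]}
\newcommand{\onev}{\mathsf{1}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\alg}{\mathsf{ALG}}

\title{Simple Proofs of the Tight Competitive Ratios\\ in the Fully Online Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Huang, Peng, Tang, Tao, Wu and Zhang (SODA 2019) determined the competitive ratios of two classic algorithms for fully online matching. The ratio of the water-filling algorithm is exactly $2-\sqrt2$. The ranking algorithm is $\Omega$-competitive on bipartite graphs, where $\Omega\approx0.567$ solves $\Omega e^{\Omega}=1$.

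This paper gives simpler, self-contained proofs of both results. For water-filling, we build a finite instance on which every water-level is known exactly, with no differential equation and no continuum limit. The same instance yields the $2-\sqrt2$ hardness for edge arrivals with preemption. For ranking, we use only an elementary monotonicity property and the fact that every matched vertex gains at least a fixed amount. The alternating path lemma, the marginal ranks and the three-variable minimization of the original analysis are no longer needed.
\end{abstract}

\section{Introduction}

Since Karp et al.~\cite{KVV90} introduced the \obmp problem and the \ranking algorithm, the proof of its $1-1/e$ ratio has been simplified several times. With the randomized primal dual technique of Devanur et al.~\cite{DJK13}, it now fits on a page.

Huang et al.~\cite{HKTWZZ18} extended the problem to \fomp, in which no part of the graph $G=(V,E)$ is known in advance. Every vertex has an arrival and a later deadline. An edge becomes known when both endpoints have arrived, and this is guaranteed to happen before either deadline. Matches are irrevocable, and a vertex cannot be matched after its deadline.

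Huang, Peng, Tang, Tao, Wu and Zhang~\cite{HPTTWZ19} then proved that 1) the fractional \wtf algorithm has competitive ratio exactly $2-\sqrt2$, and 2) \ranking is $\Omega$-competitive on bipartite graphs, which meets an upper bound for \ranking from~\cite{HKTWZZ18}. Their lower bound for \wtf is short. Their hard instance for \wtf and their analysis of \ranking are much more involved than the one-sided counterparts.

\subsection{Our Contributions and Techniques}

We reprove the three theorems of~\cite{HPTTWZ19} at full strength (Theorems~\ref{thm:wf-lower}, \ref{thm:wf-upper} and~\ref{thm:ranking}), together with their corollary on edge arrivals. The new proofs are those of Theorems~\ref{thm:wf-upper} and~\ref{thm:ranking} and of the corollary. The proof of Theorem~\ref{thm:wf-lower} is the original one, rearranged to motivate the hard instance. We use no result on online matching without proof. Sections~\ref{sec:wf} and~\ref{sec:ranking} can be read independently.

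\paragraph{Matching Hardness for \wtf.}
The instance of~\cite{HPTTWZ19}, which is also used in the recent journal version~\cite{HTWZ26}, is a sequence of identical layers. Its edges are defined by the function $f(2-\sqrt2-f^{-1}(x))$, where $f$ solves a differential equation with a reflected argument. The analysis shows that no water-level overflows, proves convergence to a fixed point by a contraction argument, and identifies the fixed point in a continuum limit.

We keep the layers and their nested neighborhoods, but we prescribe the water-levels and leave the numbers of vertices unknown. All levels are multiples of $1/n$, and the levels of two partners in the optimal matching sum to $s/n$. One layer reproduces its levels in the next if the numbers of vertices solve a linear system. Whenever $2n^2-4ns+s^2+s=0$, this system is the stationarity condition of a finite Markov chain. So it has a non-negative solution, which we never need to compute. The resulting bounds $s/n=\frac23,\frac35,\frac{10}{17},\dots$ tend to $2-\sqrt2$.

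\paragraph{Competitive Analysis of \ranking on Bipartite Graphs.}
The analysis in~\cite{HPTTWZ19} describes the outcome for an edge $(u,v)$ by three marginal ranks. It uses an alternating path lemma to compare the quality of $u$'s partners in different runs, and it shows that the third marginal rank is constant over the relevant ranks of $u$. It then minimizes a function of the three ranks, one variable at a time. The cleanest account of this structure that we know is by Huang, Tang, Wu and Zhang~\cite{HTWZ20}, for a more general algorithm. They stop the instance at $u$'s deadline, an idea that we borrow, and they retain the alternating path lemma and the three ranks.

We use the gain sharing function of~\cite{HPTTWZ19}, rescaled so that a matched edge is worth $1+\Omega$. In terms of the priority $z=1-\text{rank}$, it reads $g(z)=\min\{1,\Omega/z\}$. Our observation is that \emph{every matched vertex gains at least $\Omega$}, whether it is active or passive, and that this crude bound is enough. If $v$ is taken by a third vertex, we therefore need to know only whether $u$ is matched, and not to whom. The bound $\Omega$ pays for the expected loss $\theta g(\theta)\le\Omega$ incurred when $u$ prefers a vertex of priority $\theta$ to $v$, so $\theta$ drops out at once. What remains is
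\[
\expect{}{\alpha_u+\alpha_v}\ \ge\ ab+\int_b^1g(z)\,dz+\int_a^1g(z)\,dz
\]
for two probabilities $a$ and $b$. The original proof reaches this expression near the end of its minimization. We finish by noting that the three terms dominate the integrals of $g$ over $[0,ab]$, $[ab,a]$ and $[a,1]$.

\subsection{Other Related Works}

For the one-sided problem, simpler analyses of \ranking appear in~\cite{GM08,BM08,DJK13,EFFS21}. \wtf goes back to Kalyanasundaram and Pruhs~\cite{KP00}, and its primal dual analysis to Buchbinder et al.~\cite{BJN07}.

In the fully online model, the $\Omega$ bound also appears in the journal paper~\cite{HKTWZZ20}. Neither classic algorithm is optimal: there is a $0.569$-competitive integral algorithm on bipartite graphs~\cite{HTWZ20} and a $0.599$-competitive fractional algorithm~\cite{HTWZ26}. Derakhshan and Yu~\cite{DY26} showed that \ranking is $0.539$-competitive on general graphs.

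Epstein et al.~\cite{ELSW13} used a layered instance for online preemptive matching, and the instance of~\cite{HPTTWZ19} generalizes theirs. For edge arrivals without preemption, Gamlath et al.~\cite{GKMSW19} later proved the optimal upper bound of $1/2$.

\section{Preliminaries}

The graph and the order of the deadlines are fixed in advance. Both algorithms act only at deadlines, when all edges of the departing vertex are known, so arrival times play no role. If an edge $(u,v)$ is (fractionally) matched at $u$'s deadline, we follow~\cite{HKTWZZ18} and call $u$ \emph{active} and $v$ \emph{passive}.

Let $\alg$ be the size of the algorithm's matching, and let $\opt$ be the size of a maximum fractional matching $x^*$ of $G$. The lower bounds rest on weak duality, as in~\cite{BJN07,DJK13}.

\begin{lemma}\label{lem:dual}
Let $\kappa>0$, and let $(\alpha_u)_{u\in V}$ be non-negative random variables with $\sum_u\alpha_u=\kappa\cdot\alg$. If $\expect{}{\alpha_u+\alpha_v}\ge\kappa\Gamma$ for every edge $(u,v)$, then $\expect{}{\alg}\ge\Gamma\cdot\opt$.
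\end{lemma}
\begin{proof}
We have $\kappa\expect{}{\alg}=\sum_u\expect{}{\alpha_u}\ge\sum_{(u,v)\in E}x^*_{uv}\expect{}{\alpha_u+\alpha_v}\ge\kappa\Gamma\cdot\opt$.
\end{proof}

\paragraph{Fractional Matching.}
The \emph{water-level} of a vertex is the fraction of it that is currently matched. At the deadline of $u$, its \emph{available} neighbors are those with later deadlines. \wtf continuously matches $u$ to the available neighbors of lowest water-level, at equal rates, until $u$ or all its available neighbors are full. We say that $u$ \emph{pours} this water. The \emph{passive water-level} $p_u$ is the level of $u$ just before its deadline, so $\alg=\sum_up_u$.

\paragraph{Integral Matching.}
\ranking gives each vertex $v$ an independent uniform \emph{priority} $z_v\in(0,1]$; the usual rank is $1-z_v$. A vertex that is unmatched at its deadline takes its unmatched neighbor of highest priority, if it has one. We ignore ties, which have probability zero.

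The chosen neighbor always has a later deadline, since otherwise it would have been matched by its own deadline. This gives a standard equivalent description (see, e.g.,~\cite{DY26}). List the edges by the deadline of the earlier endpoint, and then by decreasing priority of the other endpoint. Scan the list, taking each edge whose endpoints are both unmatched. The run on $G-v$ with the same priorities scans the same list and skips the edges at $v$, so we may compare runs step by step.

The next lemma is a two-sided form of the usual monotonicity property of \ranking~\cite{KVV90,DJK13}, and is weaker than the alternating path lemma of~\cite{HKTWZZ18}. It is our only use of bipartiteness in the analysis of \ranking.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $u,v$ be neighbors in a bipartite graph $G$, and fix all priorities. At any point of the scan, if $u$ is matched in the run on $G-v$, then it is matched in the run on $G$.
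\end{lemma}
\begin{proof}
Let $L\ni u$ and $R\ni v$ be the two sides. Let $F$ and $F'$ be the current sets of unmatched vertices of $G$ and of $G-v$. We show that $F\cap L\subseteq F'$ and $F'\cap R\subseteq F$ throughout. This holds initially, and it is preserved when both runs or neither run takes the next edge $(\ell,r)\in L\times R$.

If only the run on $G$ takes it, then $\ell\in F\cap L\subseteq F'$, so $r\notin F'$. Deleting $\ell,r$ from $F$ then preserves both inclusions. If only the run on $G-v$ takes it, then $r\in F'\cap R\subseteq F$, so $\ell\notin F$. Deleting $\ell,r$ from $F'$ then preserves both inclusions.
\end{proof}

\section{Tight Competitive Ratio of \wtf}\label{sec:wf}

Throughout this section, let $c=2-\sqrt2$.

\subsection{Lower Bound on the Competitive Ratio}

\begin{theorem}\label{thm:wf-lower}
On every graph, \wtf satisfies $\alg\ge(2-\sqrt2)\cdot\opt$.
\end{theorem}
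\begin{proof}
Give water that lands at level $x$ a \emph{value} of $1-x$ per unit. A vertex $u$ receives total value $p_u-p_u^2/2$. Let $\beta_u$ be the total value that it pours, and set
\[
\alpha_u=p_u+\tfrac1{\sqrt2}\big(\beta_u-(p_u-p_u^2/2)\big)\ge0 .
\]
All value that is poured is also received, so $\sum_u\alpha_u=\sum_up_u=\alg$.

Let $(u,v)$ be an edge where $u$ has the earlier deadline. Then $\beta_u\ge(1-p_u)(1-p_v)$. Indeed, if $p_v<1$, then $u$ pours all of its remaining $1-p_u$ units, and it pours them at levels at most $p_v$. With $\sigma=p_u+p_v$, we have
\begin{equation}\label{eq:value}
(1-p_u)(1-p_v)-(p_u-p_u^2/2)-(p_v-p_v^2/2)=1-2\sigma+\sigma^2/2 .
\end{equation}
Hence $\alpha_u+\alpha_v\ge\sigma+\frac1{\sqrt2}(1-2\sigma+\sigma^2/2)=c+\frac1{2\sqrt2}(\sigma-c)^2\ge c$, and Lemma~\ref{lem:dual} applies.
\end{proof}

\subsection{Upper Bound on the Competitive Ratio}

Eqn.~\eqref{eq:value} vanishes at $\sigma=c$, so a tight pair pours exactly as much value as it receives. We build the instance from a discrete version of this conservation law. Measure water in \emph{drops} of size $1/n$, and let $\sigma=s/n$, where the integers $n>s\ge1$ satisfy
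\begin{equation}\label{eq:pell}
2n^2-4ns+s^2+s=0 .
\end{equation}

There are such pairs with $n$ arbitrarily large. One is $(n,s)=(3,2)$. From any solution, passing to the other root in $s$ and then to the other root in $n$ gives the solution $s'=4n-1-s$, $n'=2s'-n$, with $n'>s'>n$. Dividing~\eqref{eq:pell} by $n^2$ shows that $s/n\to c$ as $n\to\infty$, because $c$ is the only root of $x^2-4x+2$ in $[0,1]$.

For $j\in[s]=\{1,\dots,s\}$, a pair of \emph{type} $j$ will have passive water-levels of $s-j$ and $j$ drops. Its first vertex then has $d_j=n-s+j$ drops left to pour. The number of its vertices that receive an $i$-th drop is
\[
M_{ji}=\onev(i\le s-j)+\onev(i\le j).
\]
We want $N_j$ pairs of each type $j$, such that the pairs of type $i$ supply exactly the $i$-th drops needed.

\begin{lemma}\label{lem:balance}
There are non-negative integer multiples $N_1,\dots,N_s$ of $n$, not all zero, such that $d_iN_i=\sum_{j}N_jM_{ji}$ for all $i\in[s]$.
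\end{lemma}
\begin{proof}
Give an $i$-th drop the value $n-i$. For every $j\in[s]$,
\[
\sum_{i=1}^s(n-i)M_{ji}=ns-\frac{s(s+1)}2+j(s-j)=n^2-ns+j(s-j)=(n-j)\,d_j ,
\]
where the middle equality is~\eqref{eq:pell}. So $P_{ji}=\frac{(n-i)M_{ji}}{(n-j)d_j}$ is a stochastic matrix. Its stationary distributions form a non-empty polytope with rational data, so one of them, $\pi$, is rational. With $N_j=\frac{\pi_j}{(n-j)d_j}$, the equation $\pi_i=\sum_j\pi_jP_{ji}$ becomes $d_iN_i=\sum_jN_jM_{ji}$. It remains to scale the $N_j$ by a suitable integer.
\end{proof}

\paragraph{Hard Instance.}
Let $K=\sum_jN_j$ and $m\ge2$. The vertices form layers $0,1,\dots,m$, and each vertex has a \emph{target}, measured in drops.
\begin{itemize}
\item For each $j\in[s]$, layer $t\ge1$ contains a set $U_{t,j}$ of $N_j$ vertices with target $s-j$, and a set $V_{t,j}$ of $N_j$ vertices with target $j$.
\item For each $j\in[s]$, layer $0$ contains a set $U_{0,j}$ of $d_jN_j/n$ vertices with target $0$.
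\item For $t\ge1$ and $i\in[s]$, let $W_{t,i}$ be the set of vertices in layer $t$ with target at least $i$. Join every vertex of $U_{t-1,i}$ to every vertex of $W_{t,i}$.
\end{itemize}
All vertices arrive at the start. The sets $U_{t,i}$ reach their deadlines in lexicographic order of $(t,i)$, and the sets $V_{t,j}$ come last. Ties are ordered arbitrarily.

By Lemma~\ref{lem:balance}, $|W_{t,i}|=d_iN_i$. Edges join consecutive layers, so the graph is bipartite. Matching $U_{t,j}$ to $V_{t+1,j}$ for $1\le t<m$ shows that $\opt\ge(m-1)K$.

\begin{theorem}\label{thm:wf-upper}
The competitive ratio of \wtf does not exceed $2-\sqrt2$, even on bipartite graphs.
\end{theorem}
\begin{proof}
We show by induction on the layer that every passive water-level equals its target. This holds in layer $0$. Suppose it holds in layer $t<m$. Then the vertices of $U_{t,i}$ have $d_iN_i=|W_{t+1,i}|$ drops to pour in total, and the available neighbors of each of them are exactly $W_{t+1,i}$.

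Layer $t+1$ starts empty, and $W_{t+1,1}\supseteq\dots\supseteq W_{t+1,s}$. Thus, for $i=1,\dots,s$ in turn, $U_{t,i}$ finds all of $W_{t+1,i}$ at $i-1$ drops and raises it evenly to $i<n$ drops. A vertex with target $k$ lies in exactly the first $k$ of these sets, which completes the induction.

The targets in each layer $t\ge1$ sum to $sK$. Hence $\alg=mKs/n$, and $\alg/\opt\le\frac m{m-1}\cdot\frac sn$. This tends to $c$ as $m,n\to\infty$.
\end{proof}

As in~\cite{HPTTWZ19}, the instance is also hard for every algorithm under edge arrivals, once its vertices are given random names. In the most permissive such model, the algorithm maintains a fractional matching, sets the value of each edge when it arrives, and may only decrease that value later.

\begin{corollary}
Under edge arrivals, every algorithm has competitive ratio at most $2-\sqrt2$, even if it is randomized, fractional and preemptive.
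\end{corollary}
\begin{proof}
Give each vertex $w\in U_{t,i}$ a weight $\mu(w)=\mu_i\in[0,1]$, and give all other vertices weight $0$. Choose the $\mu_i$ so that
\begin{equation}\label{eq:weights}
\mu_i=\text{the average of $1-\mu(w)$ over $w\in W_{t,i}$},
\end{equation}
where an empty average is $0$. The right side is the same for all $t\ge1$ and defines a continuous map of $[0,1]^s$ to itself, so a solution exists by Brouwer's fixed point theorem. Multiplying~\eqref{eq:weights} by $|W_{t,i}|$ and summing over $i$ gives $\sum_id_iN_i\mu_i=sK-\sum_j(s-j)N_j\mu_j$. That is, each layer $t\ge1$ has weight $\sum_jN_j\mu_j=Ks/n$. Layer $0$ has $Ks/n$ vertices, so the total weight is at most $(m+1)Ks/n$.

Permute the names within each layer independently and uniformly at random. Present the edge sets $U_{t,i}\times W_{t+1,i}$ as batches, in lexicographic order of $(t,i)$, with each batch sorted by name. For an edge $(u,w)$ with $u$ in the earlier layer, let $x_{uw}$ be its expected value at the end of its batch, and let $x'_{uw}\le x_{uw}$ be its expected final value. Permuting the names within $W_{t+1,i}$ does not change the input up to the end of batch $(t,i)$. So for $u\in U_{t,i}$, the number $x_{uw}$ is the same for all $w\in W_{t+1,i}$. By~\eqref{eq:weights},
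\[
\expect{}{\alg}\le\sum_{(u,w)}\Big((1-\mu(w))\,x_{uw}+\mu(w)\,x'_{uw}\Big)=\sum_{(u,w)}\Big(\mu(u)\,x_{uw}+\mu(w)\,x'_{uw}\Big).
\]
On the right, the coefficient of each vertex's weight is at most its expected water-level at the end of its own batch (or at the end of the input, if it has no batch), and so is at most $1$. Therefore $\expect{}{\alg}/\opt\le\frac{m+1}{m-1}\cdot\frac sn$, which tends to $c$.
\end{proof}

\section{Tight Competitive Ratio of \ranking on Bipartite Graphs}\label{sec:ranking}

Recall that $\Omega e^\Omega=1$, or equivalently $\ln(1/\Omega)=\Omega$. Huang et al.~\cite{HKTWZZ18} gave bipartite instances on which the ratio of \ranking tends to $\Omega$, so the constant below is the best possible. The proof does not use that result.

\begin{theorem}\label{thm:ranking}
On every bipartite graph, \ranking satisfies $\expect{}{\alg}\ge\Omega\cdot\opt$.
\end{theorem}

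Let $g(z)=\min\{1,\Omega/z\}$ for $z\in(0,1]$.
\begin{itemize}
\item \emph{Gain Sharing:} When an active vertex $u$ takes a passive vertex $v$, set $\alpha_v=g(z_v)$ and $\alpha_u=1+\Omega-g(z_v)$. Unmatched vertices gain $0$.
\end{itemize}
The gains sum to $(1+\Omega)\cdot\alg$. Since $\Omega\le g\le1$, every matched vertex gains at least $\Omega$.

\subsection{Expected Gain of an Edge}

Fix an edge $(u,v)$ where $u$ has the earlier deadline, and fix the priorities of all other vertices. Expectations are now over $z_u$ and $z_v$. Let $T$ be the point of the scan just before $u$'s deadline.

\begin{definition}[$A$ and $B$]
Let $A$ be the set of values of $z_u$ for which $u$ is unmatched at $T$ in the run on $G-v$. Let $B$ be the set of values of $z_v$ for which $v$ is unmatched at $T$ in the run on $G-u$. Let $a$ and $b$ be the measures of $A$ and $B$.
\end{definition}

Both sets are determined by the fixed priorities. They are finite unions of intervals, since a run depends only on the relative order of the priorities.

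\begin{lemma}\label{lem:early}
$\expect{}{\alpha_u\cdot\onev(z_u\notin A)+\alpha_v\cdot\onev(z_v\notin B)}\ge\int_a^1g(z)\,dz+\int_b^1g(z)\,dz$.
\end{lemma}
\begin{proof}
If $z_u\notin A$, then by Lemma~\ref{lem:mono}, $u$ is matched before $T$ in the run on $G$, whatever $z_v$ is. So $u$ is passive and $\alpha_u=g(z_u)$. The complement of $A$ has measure $1-a$ and $g$ is non-increasing, so the integral of $g$ over this complement is at least $\int_a^1g(z)\,dz$. The same argument applies to $v$ and $B$.
\end{proof}

\begin{lemma}\label{lem:late}
For every fixed $z_u\in A$, we have $\expect{z_v}{\alpha_u+\alpha_v\cdot\onev(z_v\in B)}\ge b$.
\end{lemma}
\begin{proof}
First let $z_v\in B$. The runs on $G$, $G-u$ and $G-v$ take the same edges until the run on $G$ first takes an edge at $u$ or $v$. Suppose this happens before $T$. The edge is not $(u,v)$, which is scanned after $T$. So it is also taken in $G-v$ (if it contains $u$) or in $G-u$ (if it contains $v$), contradicting $z_u\in A$ or $z_v\in B$. Hence, in the run on $G$, the vertex $u$ reaches its deadline unmatched, and its unmatched neighbors are those it has in $G-v$, together with $v$.

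If $u$ stays unmatched in $G-v$, then in $G$ it takes $v$ for every $z_v\in B$. The expectation is then at least $(1+\Omega)b$.

Otherwise, in $G-v$ it takes a vertex of some priority $\theta$, which does not depend on $z_v$. There are three cases for the run on $G$.
\begin{itemize}
\item If $z_v\notin B$, then $u$ is matched by Lemma~\ref{lem:mono}, so $\alpha_u\ge\Omega$.
\item If $z_v\in B$ and $z_v>\theta$, then $u$ takes $v$, so $\alpha_u+\alpha_v=1+\Omega$.
\item If $z_v\in B$ and $z_v<\theta$, then $u$ takes the same vertex as in $G-v$, so $\alpha_u=1+\Omega-g(\theta)$.
\end{itemize}
The last case has probability at most $\theta$. Since $\theta g(\theta)\le\Omega$, the expectation is at least
\[
\Omega(1-b)+(1+\Omega)b-\theta g(\theta)=b+\Omega-\theta g(\theta)\ge b. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ranking}}

Integrating Lemma~\ref{lem:late} over $z_u\in A$ and adding Lemma~\ref{lem:early} gives
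\[
\expect{}{\alpha_u+\alpha_v}\ \ge\ ab+\int_b^1g(z)\,dz+\int_a^1g(z)\,dz .
\]
The first term is at least $\int_0^{ab}g(z)\,dz$, because $g\le1$. The second term is at least $\int_{ab}^ag(z)\,dz$. This is trivial if $a=0$, and otherwise it follows by integrating $g(z)\ge\min\{a,\Omega/z\}=a\,g(az)$ over $z\in[b,1]$. Therefore
\[
\expect{}{\alpha_u+\alpha_v}\ \ge\ \int_0^1g(z)\,dz=\Omega+\Omega\ln\frac1\Omega=(1+\Omega)\,\Omega .
\]
Averaging over the other priorities and applying Lemma~\ref{lem:dual} with $\kappa=1+\Omega$ proves the theorem. \qed

\end{document}
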